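# Exponential random graph models beyond the dense regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a variational formula for the normalizing constant of sparse exponential random graph models. It allows arbitrary connected subgraph counts, coefficients of both signs subject to a stability condition, and every degree scale $1\ll d\ll n$. The main application is to models whose coefficients do not depend on $n$. Suppose the largest subgraph has $v\ge3$ vertices. Off one hypersurface in parameter space, the model either collapses onto dense graphs or has average degree of order $(\log n)^{1/(v-2)}$, and in both cases we find the leading term of the log normalizing constant. Two large classes of models are solved in closed form. Three statistics with fixed coefficients suffice to produce sparse graphs with any prescribed clustering coefficient in $(0,1)$. We also prove that no algorithm can tell which side of the hypersurface a given model lies on. The hypersurface itself, and models with bounded degrees, are not covered.

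## 1. Introduction

Call a finite connected simple graph with at least one edge a *motif*. Given motifs $H_1,\dots,H_k$, the exponential random graph model on the set $\mathcal G_n$ of simple graphs with $n$ labeled vertices is
$$
p_\beta(G)=\frac1{Z_n(\beta)}\exp\Big(\sum_{i=1}^k\beta_i\hom(H_i,G)\Big).\tag{1.1}
$$
Likelihood inference requires $Z_n(\beta)$. Chatterjee and Diaconis [5] found the asymptotics of $\log Z_n$ when $\beta_i$ is scaled like $n^{2-v(H_i)}$, where $v(H)$ is the number of vertices of $H$. That scaling produces dense graphs, which they name as the limitation of their theory. Observed networks are usually sparse. They are also clustered: two neighbors of a vertex are adjacent with probability bounded away from zero. This paper develops a theory for graphs with both properties.

An example shows what can happen. Let $D_x$ be the degree of $x$, and let $\Delta_x$ be twice the number of triangles containing $x$. For fixed $\beta>0$, consider
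$$
p_\beta(G)\propto\exp\Big(-\beta\sum_x\big(19D_x^4-136D_x^2\Delta_x+256\Delta_x^2\big)\Big).\tag{1.2}
$$
This is (1.1) with three motifs on five vertices, and no coefficient involves $n$. Put $D=(\log n/(16\beta))^{1/3}$. The results of Section 5 give
$$
\log Z_n\sim\tfrac3{16}\,nD\log n .
$$
With high probability, all but $o(n)$ vertices have degree $(1+o(1))D$ and local clustering coefficient $1/4+o(1)$. So an unscaled model need not be nearly empty or nearly complete, and it need not resemble an Erdős–Rényi graph.

The general theory rests on a division of edges into two kinds. In a graph with degrees of order $d$, an edge lying in few short cycles carries entropy about $\log(n/d)$. An edge lying in many short cycles carries negligible entropy by comparison. This leads to limit objects with two layers: small dense communities, and a sparse random graph joining them.

Section 2 gives background. Section 3 states the variational formula, the structure of typical graphs, and a counting theorem. Section 4 treats fixed coefficients. Section 5 solves the variational problem in two classes of models and exhibits a phase transition to clustering. Section 6 shows that degeneracy is undecidable. The proofs are collected in Section 7.

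## 2. Background

### 2.1. Exponential random graphs

Models built from stars and triangles are the Markov graphs of Frank and Strauss [10]. Their tendency to degenerate was studied by Strauss [23], Handcock [12] and Schweinberger [21]. The number of copies, or induced copies, of a motif is a linear combination of homomorphism counts of motifs with no more vertices. Thus (1.1) includes those parametrizations.

Nonlinear large deviations extend the dense theory to some sparse models; see Chatterjee and Dembo [4], Eldan and Gross [9], and Cook and Dembo [8]. That work concerns subgraph counts of the same order as in an Erdős–Rényi graph, far below what is needed for clustering. At bounded average degree, Mukherjee [20] treats functions of the degrees. Chakraborty, van der Hofstad and den Hollander [3] treat the number of vertices in triangles.

The closest result to our Theorem 4.1 is due to Liu, Liu and Lu [17]. For the model with edges, two-stars and triangles, they locate the sparse regime and compute its free energy. They also obtain fluctuation results much finer than anything proved here. Our results allow arbitrary motifs and include clustered phases.

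### 2.2. Graph limits

A *graphon* is a symmetric measurable function $W:[0,1]^2\to[0,1]$. We write $t(H,W)$ for its homomorphism densities and $f^G$ for the step graphon of a graph $G$; see [18]. Let $e(G)$ be the number of edges of $G$, and put
$$M_j(G)=\sum_xD_x^j=\hom(K_{1,j},G).$$
For $G\in\mathcal G_n$ with degrees of order $d$, we use Frenkel's normalization [11]:
$$
t_d(H,G)=\frac{\hom(H,G)}{n\,d^{\,v(H)-1}} .
$$

Define a *two-scale graphon* to be a triple $X=(s,W,U)$, where $s>0$, $W$ is a graphon, and $U:[0,1]^2\to[0,\infty)$ is bounded, symmetric and measurable. It describes a graph whose vertices have types in $[0,1]$ and form communities of size $sd$. Edge probabilities are $W$ within a community and $Ud/n$ between communities.

Let $\mathrm{br}(H)$ be the set of bridges of $H$, that is, edges lying on no cycle. Put
$$
\tau(H,X)=\sum_{A\subseteq \mathrm{br}(H)}s^{\,v(H)-1-|A|}\int\prod_{ij\in A}U(x_i,x_j)\prod_{ij\in E(H)\setminus A}W(x_i,x_j)\,dx,
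\qquad S(X)=\frac12\iint U .
$$
A graph $G\in\mathcal G_n$ and a set $R$ of its edges define the two-scale graphon
$$
X(G,R)=\big(n/d,\ f^{G\setminus R},\ (n/d)f^R\big).
$$
Here $S(X(G,R))=|R|/(nd)$. Also, $nd^{v(H)-1}\tau(H,X(G,R))$ counts the homomorphisms $H\to G$ that send only bridges into $R$.

### 2.3. Large deviations for random graphs

The dense theory is derived from the large deviation principle of Chatterjee and Varadhan [6]. Collet and Eckmann [7] began the enumeration of sparse clustered graphs. Van der Hoorn, Lippner and Mossel [14] found the logarithmic asymptotics of the number of $d$-regular graphs with at least a given fraction of the maximum number of triangles or cliques, when $\log d=o(\log n)$. They reveal edges in a random order and use the fact that an edge closing a triangle has few possible positions.

We combine that observation with an encoding by a small subgraph, in the spirit of Kleitman and Winston [15]. This handles all motifs at once, and all $d\to\infty$ with $d=o(n)$.

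## 3. The main result

Let $d=d_n$ satisfy $d\to\infty$ and $d/n\to0$, and set
$$a_n=nd\log(n/d).$$
Fix motifs $H_1,\dots,H_k$, and assume $v:=\max_iv(H_i)\ge3$. For $b\in\mathbb R^k$ define
$$
Q_b(G)=\sum_{i:\,v(H_i)=v}b_i\hom(H_i,G),\qquad
\lambda(b)=\sup_{G:\ e(G)>0}\frac{Q_b(G)}{M_{v-1}(G)} .
$$
We call $b$ *stable* if $\lambda(b)<0$. Every motif on $v$ vertices satisfies $\hom(H,G)\le M_{v-1}(G)$, by Lemma 7.1. Hence $\lambda$ is convex and Lipschitz, and the stable parameters form an open convex cone. A sufficiently negative coefficient on the star $K_{1,v-1}$ makes any model stable.

Let $b^{(n)}\to b$, and put
$$
T_n(G)=\sum_ib^{(n)}_it_d(H_i,G),\qquad T(X)=\sum_ib_i\tau(H_i,X).
$$
Let $G_n$ be the random graph with law $Z_n^{-1}e^{a_nT_n(G)}$ on $\mathcal G_n$. No bound on the degrees is imposed.

**Theorem 3.1.** *If $b$ is stable, then*
$$
\lim_{n\to\infty}\frac{\log Z_n}{a_n}=\psi:=\sup_X\big(T(X)+S(X)\big)<\infty,
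$$
*where the supremum is over all two-scale graphons.*

The limit is the same for every sequence $d_n$. The next theorem says that a typical graph is itself a near-maximizer.

**Theorem 3.2.** *Let $b$ be stable and $\eta>0$. There is $\gamma>0$ such that the following holds for large $n$ with probability at least $1-e^{-\gamma a_n}$. The graph $G_n$ has a set of edges $R$ for which $X=X(G_n,R)$ satisfies*
$$
T(X)+S(X)\ge\psi-\eta,
$$
*and $|t_d(H,G_n)-\tau(H,X)|\le\eta$ for every motif $H$ with at most $v$ vertices.*

The same estimates count sparse graphs with prescribed statistics. Write $\mathbf t(G)=(t_d(H_i,G))_i$ and $\boldsymbol\tau(X)=(\tau(H_i,X))_i$. With $\sup\emptyset=-\infty$, let
$$
\Sigma(z)=\lim_{\eta\downarrow0}\ \sup\{S(X):|\boldsymbol\tau(X)-z|<\eta\}.
$$

**Theorem 3.3.** *Suppose $K_{1,v-1}$ is one of the $H_i$. Let $N_n(A)$ be the number of $G\in\mathcal G_n$ with $\mathbf t(G)\in A$. For compact $K$ and open $O$ in $\mathbb R^k$,*
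$$
\limsup_{n\to\infty}\frac{\log N_n(K)}{a_n}\le\sup_K\Sigma,\qquad
\liminf_{n\to\infty}\frac{\log N_n(O)}{a_n}\ge\sup_O\Sigma .
$$

## 4. An application: fixed coefficients

The scaling in Section 3 arises on its own when the coefficients in (1.1) are held fixed. The energy per edge is then of order $d^{v-2}$, while the entropy per edge is of order $\log n$. These balance at $d=(\log n)^{1/(v-2)}$.

**Theorem 4.1.** *Fix $\beta\in\mathbb R^k$, and let $G_n$ have the law (1.1).*

*(a) If $\lambda(\beta)>0$, then*
$$
\frac{\log Z_n(\beta)}{n^v}\to\max_W\sum_{v(H_i)=v}\beta_i\,t(H_i,W)>0 .
$$
*For some $c>0$, $G_n$ has at least $cn^2$ edges with probability tending to one.*

*(b) If $\lambda(\beta)<0$, then*
$$
\frac{\log Z_n(\beta)}{n(\log n)^{(v-1)/(v-2)}}\to\psi(\beta):=\sup_X\Big(\sum_{v(H_i)=v}\beta_i\,\tau(H_i,X)+S(X)\Big)\in(0,\infty).
$$
*With probability tending to one, the average degree lies between two positive constant multiples of $(\log n)^{1/(v-2)}$.*

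*(c) For almost every stable $\beta$ and every $i$ with $v(H_i)=v$,*
$$
\frac{\hom(H_i,G_n)}{n(\log n)^{(v-1)/(v-2)}}\to\frac{\partial\psi}{\partial\beta_i}(\beta)\qquad\text{in probability}.
$$

In case (a), entropy plays no part at leading order, and we call the model *degenerate*.

Suppose $K_{1,v-1}$ is among the motifs. Adding $t$ to its coefficient adds $t$ to $\lambda$, so $\{\lambda=0\}$ is a Lipschitz hypersurface. Theorem 4.1 then covers almost every parameter value. A subfamily that omits this star may lie partly inside the hypersurface, as the edge-triangle model with a negative triangle coefficient does.

## 5. Solvable cases and phase transitions

### 5.1. Polynomials in degrees and triangle counts

The sum $\sum_xD_x^a\Delta_x^c$ is the homomorphism count of the motif formed by $a$ edges and $c$ triangles sharing one vertex. Let $P(D,\Delta)$ be a real polynomial without constant term. Give $D$ weight one and $\Delta$ weight two. Let $P_0$ be the part of $P$ of highest weight, and suppose this weight is $v-1\ge2$. Then
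$$
\frac1n\sum_xP\big(D_x/d,\ \Delta_x/d^2\big)=\sum_ib_i\,t_d(H_i,G)
$$
defines a parameter $b$ as in Section 3.

**Theorem 5.1.** *For this parameter, $\lambda(b)=\max_{0\le c\le1}P_0(1,c)$. If this number is negative, then*
$$
\psi=\max_{0\le w\le D}\Big(P(D,w^2)+\frac{D-w}2\Big).\tag{5.1}
$$
*Moreover, for every $\eta>0$, with probability tending to one, all but $\eta n$ vertices $x$ of $G_n$ have $(D_x/d,\sqrt{\Delta_x}/d)$ within $\eta$ of a maximizer of (5.1).*

A maximizer with $D>0$ corresponds to local clustering coefficient $(w/D)^2$.

For Markov graphs, $P=p(D)+b_\triangle\Delta$. The expression in (5.1) is then strictly convex or strictly decreasing in $w$, so every maximizer has $w=0$ or $w=D$. This is a sparse form of near-degeneracy: local clustering is close to $0$ or close to $1$. With fixed stable coefficients, $w=D$ gives a nonpositive value, so only $w=0$ occurs. Motifs on five vertices remove this obstruction.

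**Corollary 5.2.** *Let $f(c)=\beta_1+\beta_2c+\beta_3c^2$ be positive on $[0,1]$. The model with fixed coefficients*
$$
p_\beta(G)\propto\exp\Big(-\sum_x(\beta_1D_x^4+\beta_2D_x^2\Delta_x+\beta_3\Delta_x^2)\Big)
$$
*satisfies*
$$
\frac{\log Z_n}{n(\log n)^{4/3}}\to\frac3{16}\max_{0\le c\le1}\Big(\frac{(1-\sqrt c)^4}{f(c)}\Big)^{1/3}.\tag{5.2}
$$
*Suppose the maximizer $c$ is unique. Then, with high probability, all but $o(n)$ vertices have local clustering coefficient $c+o(1)$ and degree asymptotic to*
$$\Big(\frac{(1-\sqrt c)\log n}{8f(c)}\Big)^{1/3}.$$
*Every $c\in(0,1)$ is the unique maximizer for some such $f$.*

For instance, take $f_\alpha(c)=1-8(c-\frac14)+\alpha(c-\frac14)^2$ with $\alpha>16$. Then
$$
f_\alpha(y^2)-16(1-y)^4=\big(y-\tfrac12\big)^2\Big((\alpha-16)y^2+(\alpha+48)y+\frac{\alpha-208}4\Big).
$$
For $\alpha>208$ the unique maximizer is $c=1/4$, and $\alpha=256$ gives the model (1.2). At $\alpha=208$ the maximizers are $0$ and $1/4$. For slightly smaller $\alpha$, the identity forces any maximizer to be near $0$, where the ratio in (5.2) is strictly decreasing. The maximizer is therefore $0$. So there is a first order phase transition at $\alpha=208$, where clustering jumps from $0$ to $1/4$.

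### 5.2. Nonnegative coefficients

The next result is a sparse counterpart of Theorem 4.1 of [5].

**Theorem 5.3.** *Let $b$ be stable. Suppose each $H_i$ is a tree or has no bridges, and $b_i\ge0$ unless $H_i$ is a star. Then*
$$
\psi=\max_{D\ge0}\ \max_{w\in\{0,D\}}\Big(\sum_{H_i\text{ a tree}}b_iD^{v(H_i)-1}+\sum_{H_i\text{ bridgeless}}b_iw^{v(H_i)-1}+\frac{D-w}2\Big).
$$

## 6. Degeneracy is undecidable

Before fitting a model, one would like to check whether it is degenerate. Theorem 5.1 gives such a check for one class. No general check exists.

**Theorem 6.1.** *(a) No algorithm, given motifs $H_i$ and rational $\beta$ with the promise that $\lambda(\beta)\neq0$, decides whether the model is stable or degenerate.*

*(b) Fix any sequence $d_n\to\infty$ with $d_n=o(n)$. No algorithm, given motifs $H_i$ and rational $b$ and $\varepsilon>0$, computes to within $\varepsilon$ the number*
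$$
\limsup_{n\to\infty}\ \max\Big\{\sum_ib_i\,t_d(H_i,G):G\in\mathcal G_n,\ \max_xD_x\le d_n\Big\}.
$$

For dense graphs, the analogue of the number in (b) can be approximated by sampling, although exact inequalities are undecidable by a theorem of Hatami and Norine [13]. Lyons, Terlov and Vidnyánszky [19, Problem 15] ask where approximability is lost as the density decreases. For Frenkel's densities, part (b) shows that it is lost as soon as $d=o(n)$.

The source of the undecidability is the deep theorem behind the disproof of the Aldous–Lyons conjecture. A *test* consists of an integer $m$, a finite list of words in the free group on $m$ generators, and a scoring rule. For permutations $\sigma=(\sigma_1,\dots,\sigma_m)$ of a finite set $\Omega$, the rule gives each $x\in\Omega$ a rational score in $[0,1]$. The score depends only on which listed words fix $x$. The *value* of the test is the supremum of the average score over all $\Omega$ and $\sigma$.

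**Theorem 6.2** (Bowen, Chapman, Lubotzky and Vidick [1]; Bowen, Chapman and Vidick [2]). *There is an algorithm that converts a Turing machine into a test with the following properties. If the machine halts, some finite $(\Omega,\sigma)$ has average score $1$. If it does not halt, the value is less than $1$.*

Our contribution is the passage from this statement to homogeneous inequalities over graphs with unrestricted degrees.

## 7. Proofs

We use the following bound several times:
$$
\sum_{G\in\mathcal G_n}(d/n)^{e(G)}=(1+d/n)^{\binom n2}\le e^{nd/2}=e^{o(a_n)}.\tag{7.1}
$$
In particular, at most $\exp(\rho a_n+nd/2)$ graphs have $\rho nd$ or fewer edges.

Part (a) of the first lemma is due to Sidorenko [22]. The proof adapts the Markov chain argument of Levin and Peres [16].

**Lemma 7.1.** *Let $H$ be a motif with $j\ge3$ vertices, and let $e,e'$ be edges of $H$. Let $B$ be a set of edges of $G$. Put $M=M_{j-1}(G)$ and $\theta=1/(j-2)$.*

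*(a) $\hom(H,G)\le M$.*

*(b) At most $M^{1-\theta}\big(\sum_{xy\in B}(D_x^{j-2}+D_y^{j-2})\big)^\theta$ homomorphisms send $e$ into $B$.*

*(c) At most $M^{1-\theta}(2|B|D^{j-2})^\theta$ homomorphisms send $e'$ into $B$ and both ends of $e$ to vertices of degree at most $D$.*

*Proof.* Replace $H$ by a spanning tree containing $e$ and $e'$, which can only increase the counts. Put $m_u=\deg_H(u)-1$, so that $\sum_um_u=j-2$. Give a homomorphism $\phi$ the mass
$$\nu(\phi)=\prod_uD_{\phi(u)}^{-m_u}.$$
If the tree is rooted at any edge, each vertex $u$ has $m_u$ children. Summing from the leaves shows that the marginal of $\nu$ on that edge is counting measure on the oriented edges of $G$. Hence $\int D_{\phi(u)}^{j-2}\,d\nu=M$ for every $u$.

For a set $A$ of homomorphisms and a vertex $u$ that is not a leaf, Hölder's inequality gives
$$
|A|=\int_A\prod_{u'}D_{\phi(u')}^{m_{u'}}\,d\nu\le M^{1-\theta}\Big(\int_AD_{\phi(u)}^{j-2}\,d\nu\Big)^{\theta}.
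$$
Choose $u$ to be an end of $e$ that is not a leaf. The marginal on $e$ gives (a) and (b), and the marginal on $e'$ gives (c). ∎

**Lemma 7.2.** *Fix a two-scale graphon $X$ and $\eta>0$. For large $n$, at least $e^{(S(X)-\eta)a_n}$ graphs $G\in\mathcal G_n$ satisfy $|t_d(H,G)-\tau(H,X)|<\eta$ for all motifs $H$ with at most $v$ vertices.*

*Proof.* Both $\tau$ and $S$ are continuous under bounded $L^1$ convergence of $W$ and $U$. So we may assume that $W$ and $U$ are step functions on $q$ equal intervals.

Form as many disjoint communities as possible, each with $\lfloor sd/q\rfloor$ vertices of each of the $q$ types. Leave the remaining $o(n)$ vertices isolated. Include edges independently, with probabilities $W$ within communities and $Ud/n$ between them.

Let $H$ be a motif with $j$ vertices. Classify injective maps from $V(H)$ by the partition that the communities induce on $V(H)$. A partition with $c$ parts and $r$ crossing edges contributes
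$$
O\big((n/d)^cd^j(d/n)^r\big)=O\big(nd^{j-1}(d/n)^{r-c+1}\big)
$$
to the expected number of injective homomorphisms. Connectedness gives $r\ge c-1$. Equality holds exactly when the crossing edges form a set $A$ of bridges and the parts are the components of $H\setminus A$. After division by $nd^{j-1}$, the contribution of such a partition converges to the term indexed by $A$ in $\tau(H,X)$.

A noninjective homomorphism is an injective homomorphism of a smaller motif, so the expected number of these is $O(nd^{j-2})$. Two copies of $H$ sharing an edge form a motif with at most $2j-2$ vertices. The variance of the injective count is therefore $O(nd^{2j-3})$. It follows that $t_d(H,G)\to\tau(H,X)$ in probability.

This proves the lemma if $S(X)\le\eta$. Otherwise, with probability tending to one there are also at least $(S(X)-\eta/2)nd$ edges between communities. Each graph with that property has probability at most
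$$(\|U\|_\infty d/n)^{(S(X)-\eta/2)nd}.$$
The required lower bound on the number of graphs follows. ∎

The next lemma is the main step.

**Lemma 7.3.** *Fix $L\ge1$ and $\eta>0$. For large $n$, one can assign a set of edges $R(G)$ to each $G\in\mathcal G_n$ with $M_{v-1}(G)\le Lnd^{v-1}$, so that:*

*(a) $|t_d(H,G)-\tau(H,X(G,R(G)))|\le\eta$ for all motifs $H$ with at most $v$ vertices;*

*(b) for every $\rho\ge0$, at most $e^{(\rho+\eta)a_n}$ of these graphs have $|R(G)|\le\rho nd$.*

*Proof.* By Hölder's inequality, $M_{j-1}(G)\le Lnd^{j-1}$ for $2\le j\le v$. We will choose a large integer $m\ge4$ and then a small $\varepsilon>0$, both independent of $n$ and $G$.

*Step 1: large degrees.* Let $B_K$ be the set of edges with an end of degree greater than $Kd$. Summing over $K\in\{2,4,\dots,2^m\}$ gives
$$
\sum_KK^{v-2}|B_K|\le\sum_xD_x\cdot2(D_x/d)^{v-2}\le2Lnd .
$$
Choose one such $K$ with $K^{v-2}|B_K|\le2Lnd/m$. Put $B=B_K$ and $G_0=G\setminus B$. Then $G_0$ has maximum degree at most $Kd$.

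*Step 2: the set $R$.* Call an edge $xy$ of $G_0$ *tied* if, for some $2\le\ell\le v-1$, there are at least $\varepsilon d^{\ell-1}$ walks of length $\ell$ from $x$ to $y$ in $G_0$. Let $R=R(G)$ consist of the other edges of $G_0$.

Let $H$ have $j\le v$ vertices. The error in (a) comes from homomorphisms that send an edge lying on a cycle of $H$ into $R$. By Lemma 7.1(c), at most
$$e(H)^2L(4/m)^{1/(v-2)}nd^{j-1}$$
of these also use an edge of $B$.

The others map into $G_0$. To count them, choose the image of the edge sent into $R$, then the rest of a cycle through that edge, and then the remaining vertices one at a time. This gives at most $e(H)\varepsilon K^vnd^{j-1}$ homomorphisms. So (a) holds when $m$ is large and $\varepsilon2^{mv}$ is small.

*Step 3: encoding the tied edges.* Form $G_1$ by keeping each edge of $G_0$ independently with probability $1/m$. Let $\mathcal P(G_1)$ be the set of pairs joined in $G_1$, for some $2\le\ell\le v-1$, by at least $\frac12m^{-v}\varepsilon d^{\ell-1}$ walks of length $\ell$. There are at most $n(2^md)^\ell$ walks of length $\ell$ in $G_1$. Hence
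$$|\mathcal P(G_1)|\le Cnd,\qquad C=C(m,\varepsilon,v).$$

Consider a tied edge $xy$ with $N\ge\varepsilon d^{\ell-1}$ walks of length $\ell$. The expected number of these that survive in $G_1$ is at least $m^{-v}N$. Every edge of such a walk has an end at an internal position of the walk. So a given edge lies on at most $2\ell(Kd)^{\ell-2}$ of the walks. The variance of the number of survivors is thus at most
$$2\ell^2N(Kd)^{\ell-2}=O(N^2/d).$$
By Chebyshev's inequality, $xy\in\mathcal P(G_1)$ with probability $1-O(1/d)$, uniformly in $G$ and $xy$.

Since $e(G)\le Lnd/2$, for large $n$ there is an outcome in which $e(G_1)$ plus the number of tied edges outside $\mathcal P(G_1)$ is at most $Lnd/m$. Fix such an outcome. If $|R|\le\rho nd$, then $G$ is determined by three objects:

- the graph $G_1$, which has at most $Lnd/m$ edges;
- the graph $G\setminus\mathcal P(G_1)$, which has at most $(\rho+3L/m)nd$ edges;
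- a subset of $\mathcal P(G_1)$.

By (7.1), the number of possibilities is at most $\exp\big((\rho+4L/m)a_n+(C+1)nd\big)$. Since $nd=o(a_n)$, this gives (b) when $m$ is large. ∎

*Proof of Theorems 3.1 and 3.2.* Lemma 7.2 gives $\liminf a_n^{-1}\log Z_n\ge\psi$.

Write $z=t_d(K_{1,v-1},G)$. By Lemma 7.1(a) and Hölder's inequality,
$$t_d(H,G)\le z^{(v(H)-1)/(v-1)}$$
for every motif with at most $v$ vertices. Also $\lambda(b^{(n)})\le\lambda(b)/2<0$ for large $n$. Hence there are constants $c,C>0$ with
$$
T_n(G)+\frac{e(G)}{nd}\le C-cz .
$$
By (7.1), for every $L\ge0$,
$$
\sum_{G:\ z\ge L}e^{a_nT_n(G)}\le e^{(C-cL+o(1))a_n}.\tag{7.2}
$$
Taking $L=0$ shows that $\psi<\infty$. Now fix $L\ge1$ with $C-cL<\psi-1$.

Apply Lemma 7.3 with accuracy $\delta>0$ to the graphs with $z\le L$, and write $X_G=X(G,R(G))$. For large $n$ we have $|T_n(G)-T(X_G)|\le C'\delta$, where $C'=1+\sum|b_i|$.

Group these graphs by $i=\lceil S(X_G)/\delta\rceil$. The number of groups is bounded, since $S(X_G)\le L/2$. Group $i$ contains at most $e^{(i+1)\delta a_n}$ graphs, and each has $S(X_G)>(i-1)\delta$. So for any real $u$ and large $n$,
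$$
\sum_{G:\ z\le L,\ T(X_G)+S(X_G)\le u}e^{a_nT_n(G)}\le e^{(u+(C'+3)\delta)a_n}.\tag{7.3}
$$
Take $u=\psi$, add (7.2), and let $\delta\to0$. This proves Theorem 3.1.

For Theorem 3.2, take $u=\psi-\eta$ and $(C'+3)\delta<\eta/2$. Then divide (7.2) and (7.3) by $Z_n=e^{(\psi+o(1))a_n}$. ∎

*Proof of Theorem 3.3.* The lower bound follows from Lemma 7.2. On a compact set $K$ the star coordinate is bounded, so Lemma 7.3 applies. For every $\eta>0$ it gives
$$
\limsup_{n\to\infty}\frac{\log N_n(K)}{a_n}\le\eta+\sup\{S(X):\operatorname{dist}(\boldsymbol\tau(X),K)\le\eta\}.
$$
As $\eta\to0$, compactness of $K$ shows that the limit of the right side is at most $\sup_K\Sigma$. ∎

*Proof of Theorem 4.1.* (a) Put $q(W)=\sum_{v(H_i)=v}\beta_it(H_i,W)$. The exponent in (1.1) is $n^v(q(f^G)+O(1/n))$, and $|\mathcal G_n|=e^{o(n^v)}$. Every graphon is a limit of graphs $G\in\mathcal G_n$ as $n\to\infty$, so $n^{-v}\log Z_n\to\max q$. This maximum is positive because $\lambda(\beta)>0$. The same estimates show that $q(f^{G_n})\to\max q$ in probability. Since $q(f^G)=O(e(G)/n^2)$, the claim about edges follows.

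(b) Take $d=(\log n)^{1/(v-2)}$, so that $a_n\sim nd^{v-1}$. Then (1.1) is the model of Section 3 with
$$b_i^{(n)}=\beta_i\,nd^{v(H_i)-1}/a_n.$$
This tends to $\beta_i$ if $v(H_i)=v$, and to $0$ otherwise. Theorem 3.1 gives the limit. Taking $W=0$ and $U$ equal to a small positive constant shows that $\psi>0$.

The upper bound on the average degree follows from (7.2). For the lower bound, Lemma 7.2 and stability give $T(X)\le0$ for every $X$. Theorem 3.2 then gives $e(G_n)\ge|R|\ge\psi nd/2$ with probability tending to one.

(c) The function $\psi$ is finite and convex on the open cone of stable parameters, so it is differentiable almost everywhere. If $e_i$ is the $i$th coordinate vector, then
$$\mathbb E\,e^{t\hom(H_i,G_n)}=Z_n(\beta+te_i)/Z_n(\beta).$$
At a point of differentiability, Markov's inequality with small $t$ of each sign gives the claim. ∎

For the next proofs, associate with $X=(s,W,U)$ the functions
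$$
w(x)=s\!\int\! W(x,y)\,dy,\qquad D(x)=w(x)+\int\! U(x,y)\,dy,
$$
$$
\Delta(x)=s^2\!\iint\! W(x,y)W(y,z)W(z,x)\,dy\,dz .
$$
Then $\Delta(x)\le w(x)^2$ and $S(X)=\frac12\int(D-w)$. For constants $0\le w\le D$, let $X_{D,w}=(w,1,D-w)$ if $w>0$, and let $X_{D,0}=(1,0,D)$. For this triple the three functions are constant, with values $w$, $D$ and $w^2$.

*Proof of Theorem 5.1.* Expanding the definition of $\tau$ gives $T(X)=\int P(D(x),\Delta(x))\,dx$.

The inequality $\Delta_x\le D_x^2$ gives $\lambda(b)\le\max_cP_0(1,c)$. Lemma 7.2 applied to $X_{1,\sqrt c}$ gives the reverse inequality.

Let $g(D,w)$ be the expression in (5.1). Under stability it tends to $-\infty$ as $D\to\infty$, uniformly in $0\le w\le D$. For every $X$,
$$
T(X)+S(X)\le\int g\big(D(x),\sqrt{\Delta(x)}\big)\,dx,\tag{7.4}
$$
with equality for $X_{D,w}$. This proves (5.1).

Now take $X=X(G_n,R)$ from Theorem 3.2, with accuracy $\delta$. Outside any neighborhood of its set of maximizers, $g$ is bounded away from $\psi$. By (7.4), the pair $(D(x),\sqrt{\Delta(x)})$ lies in that neighborhood except on a set of measure $O(\delta)$.

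On the interval representing a vertex $x$, we have $D(\cdot)=D_x/d$ and $\Delta(\cdot)\le\Delta_x/d^2$. The average gap in the last inequality is $t_d(K_3,G_n)-\tau(K_3,X)\le\delta$. Taking $\delta$ small completes the proof. ∎

*Proof of Corollary 5.2.* Use Theorem 5.1 with $d=(\log n)^{1/3}$, and put $w=D\sqrt c$. The expression in (5.1) becomes
$$\tfrac12D(1-\sqrt c)-D^4f(c).$$
For fixed $c$ it is maximized at $D^3=(1-\sqrt c)/(8f(c))$. This gives (5.2) and the description of typical vertices.

Given $c_0\in(0,1)$, let $h(c)=(1-\sqrt c)^4$ and
$$f(c)=h(c_0)+h'(c_0)(c-c_0)+\alpha(c-c_0)^2.$$
The function $h$ is bounded on $[0,1]$ and smooth near $c_0$. So for large $\alpha$ we have $f>h$ on $[0,1]\setminus\{c_0\}$. Then $f$ is positive, and $c_0$ is the unique maximizer of $h/f$. ∎

*Proof of Theorem 5.3.* Lemmas 7.1(a) and 7.2 give $\tau(H,X)\le\int D(x)^{v(H)-1}dx$, with equality for stars. If $H$ has no bridges, then $\tau(H,X)$ does not depend on $U$. Setting $U=0$ gives $\tau(H,X)\le\int w(x)^{v(H)-1}dx$ in that case.

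For trees and bridgeless motifs respectively, these bounds are equalities at $X_{D,w}$. So $\psi$ is the maximum of the stated expression over $0\le w\le D$. The expression is convex in $w$, so the endpoints suffice. ∎

We turn to Theorem 6.1. Fix a Turing machine and its test from Theorem 6.2. The first step is a standard encoding of labeled graphs by unlabeled ones.

**Lemma 7.4.** *One can compute a finite rational combination $\Lambda(F)=\sum_Hc_H\hom(H,F)$ of connected graphs $H$, possibly including $K_1$, with the following properties.*

*(a) If the machine halts, then $\Lambda(F)=v(F)$ for some cubic graph $F$ of girth at least five.*

*(b) Otherwise, the supremum of $\Lambda(F)/v(F)$ over graphs of maximum degree at most three is less than $1$.*

*Proof.* We may assume $m\ge2$. Given $(\Omega,\sigma)$, take nodes $(x,i)\in\Omega\times\mathbb Z_{2m}$. Link $(x,i)$ to $(x,i+1)$ for every $i$, and link $(x,i)$ to $(\sigma_ix,m+i)$ for $1\le i\le m$. This gives $3m$ kinds of link. Replace each link of the $r$th kind by a path of length $6+r$. Join each interior vertex of these paths to its own *gadget*: a Petersen graph with one subdivided edge, attached at the subdividing vertex. The resulting graph $F_\sigma$ is cubic and has girth five.

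The *cell* of $x$ consists of the nodes $(x,i)$, the interiors of the paths starting from them, and the attached gadgets. Its *base* is $(x,0)$. The cells partition $F_\sigma$ and have a common size $c$.

This structure can be read locally. Gadget vertices are those on cycles of length at most six. Nodes are the remaining vertices with no gadget neighbor. Path lengths identify the kinds of links and the indices of nodes. So there is a computable radius $r_0$ such that the $r_0$-ball about any vertex determines the base of its cell. We also take $r_0$ large enough that the $r_0$-ball about a base contains and determines its cell, and the bases reached by following any generator, inverse generator or listed word.

In an arbitrary graph $F$ of maximum degree at most three, call $y$ *valid* if its rooted $3r_0$-ball is isomorphic to that of a base in some $F_\sigma$. The list of such balls is computable, because a ball involves boundedly many points of $\Omega$, and partial injections of a finite set extend to permutations of that set. Let $\Lambda(F)$ be $c$ times the sum of the scores of the valid vertices. By inclusion and exclusion, counts of rooted balls in graphs of bounded degree are computable rational combinations of connected homomorphism counts [18]. So $\Lambda$ has the required form, and (a) holds with $F=F_\sigma$.

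For (b), suppose $\Lambda(F)\ge(1-o(1))v(F)$ along a sequence. Cells of distinct valid vertices are disjoint, since each vertex of a cell determines its base. Hence these cells cover all but $o(v(F))$ vertices, and the average score of the valid vertices is $1-o(1)$.

Following a generator from a valid vertex leads to a vertex that the local rule identifies as a base. If that vertex is covered, it is the base of the covering cell, and so it is valid. The generators therefore define partial injections of the set of valid vertices. Extend them to permutations. The resulting score agrees with the original one at every valid vertex with no uncovered vertex within distance $r_0$. All but $o(v(F))$ valid vertices have this property. So the test has value $1$, and the machine halts. ∎

Choose an even $v\ge14$ larger than every $v(H)$ occurring in $\Lambda$. For a connected graph $H$, let $H^+$ be obtained by attaching $v-v(H)$ pendant edges at one vertex. Let $c(x,y)$ be the number of common neighbors of $x$ and $y$. Put $M=M_{v-1}$ and $\alpha_j=\frac13+\frac23\,3^{-j}$, and define
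$$
A(G)=\sum_Hc_H3^{v(H)-1}\hom(H^+,G),
$$
$$
\Pi(G)=\hom(K_3^+,G)+\sum_{j=0}^4\sum_x\Big(\sum_yc(x,y)^{j+1}-\alpha_jD_x^{j+2}\Big)^2D_x^{v-5-2j}.
$$
The sum $\sum_yc(x,y)^{j+1}$ is a rooted homomorphism count of $K_{2,j+1}$. Hence $A$ and $\Pi$ are rational combinations of homomorphism counts of motifs on exactly $v$ vertices. Moreover, $\Pi\ge0$ and $|A|=O(M)$.

If $G$ is a balanced blow-up of a cubic graph $F$ of girth at least five, direct calculation gives
$$
\Pi(G)=0,\qquad A(G)/M(G)=\Lambda(F)/v(F).\tag{7.5}
$$
The next lemma provides an approximate converse.

**Lemma 7.5.** *Suppose there is a sequence of graphs $G$, with $n$ vertices and maximum degree at most $d$, such that*
$$
A(G)\ge(1-o(1))nd^{v-1},\qquad\Pi(G)+nd^{v-1}-M(G)=o(nd^{v-1}).
$$
*Here $n,d\ge1$ may vary arbitrarily along the sequence. Then the machine halts.*

*Proof.* All but $o(n)$ vertices $x$ satisfy, with a uniform error term,
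$$
D_x=(1-o(1))d,\qquad\sum_yc(x,y)^{j+1}=(\alpha_j+o(1))d^{j+2}\quad(0\le j\le4).
$$
Call these vertices good. For good $x$, consider the measure on $[0,1]$ that places mass $c(x,y)/d^2$ at $c(x,y)/d$ for each $y$. Its moments of orders $0$ through $4$ converge to those of $\frac13\delta_1+\frac23\delta_{1/3}$. Integrating $(t-1)^2(t-\frac13)^2$ shows that it converges weakly to this measure.

Let $\varepsilon\to0$ slowly enough. Then every good $x$ has $D_x\ge(1-\varepsilon)d$, and both of the sets
$$
C(x)=\{y:c(x,y)\ge(1-\varepsilon)d\},\qquad\{y:c(x,y)\ge d/2\}
$$
have size $(\frac13+o(1))d$.

Choose a maximal family of good vertices $x_1,\dots,x_q$ with $c(x_i,x_j)<(1-2\varepsilon)d$ for $i\ne j$. Since $c(x,z)\ge c(x,y)+c(y,z)-d$, the sets $C_i=C(x_i)$ are disjoint. By maximality, every good vertex has at least $d/2$ common neighbors with some $x_i$. So the $C_i$ cover all but $o(n)$ vertices, and $n\sim qd/3$. The neighborhoods of two vertices of $C_i$ differ in at most $4\varepsilon d$ places.

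Let $p_{ij}$ be the fraction of pairs in $C_i\times C_j$ that are edges, allowing $i=j$. Let $g$ be the adjacency matrix of $G$. For independent uniform $y,y'\in C_i$ and $z,z'\in C_j$,
$$
2p_{ij}(1-p_{ij})=\mathbb P(g_{yz}\ne g_{y'z'})\le\mathbb P(g_{yz}\ne g_{y'z})+\mathbb P(g_{y'z}\ne g_{y'z'}).
$$
The first term on the right sums over $j$ to $O(\varepsilon)$, and the second sums over $i$ to $O(\varepsilon)$. Therefore
$$
\sum_{i,j}\min(p_{ij},1-p_{ij})=o(q).\tag{7.6}
$$

Define $F$ on $\{1,\dots,q\}$, with loops allowed, by joining $i$ and $j$ when $p_{ij}\ge1/2$. Since $\sum_jp_{ij}\le3+o(1)$, its degrees are at most six. By (7.6), only $o(q)$ of them exceed three. Also by (7.6), $G$ differs from the blow-up of $F$ along the sets $C_i$ in $o(nd)$ ordered pairs. Both have degrees $O(d)$. So for each fixed connected $H$,
$$
\hom(H,G)=(d/3)^{v(H)}\hom(H,F)+o(nd^{v(H)-1}).
$$
Since all but $o(n)$ vertices are good, we also have
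$$\hom(H^+,G)=d^{v-v(H)}\hom(H,G)+o(nd^{v-1}).$$

Taking $H=K_3$ shows that $F$ has $o(q)$ loops. The hypothesis on $A$ gives $\Lambda(F)\ge(1-o(1))q$. Delete all edges at vertices that have a loop or degree greater than three. This changes $\Lambda(F)$ by $o(q)$, so Lemma 7.4(b) shows that the machine halts. ∎

*Proof of Theorem 6.1.* (a) Put $a=(v-2)/2$ and
$$\Pi'(G)=\sum_{xy\in E(G)}(D_x^a-D_y^a)^2.$$
This equals $M(G)$ minus the homomorphism count of a double star on $v$ vertices. For $L=1,2,\dots$, consider the model (1.1) with exponent
$$
Q^{(L)}=A-(1-1/L)M-L(\Pi+\Pi').
$$
If the machine halts, Lemma 7.4(a) and (7.5) show that every $Q^{(L)}$ is degenerate. We claim that otherwise some $Q^{(L)}$ is stable.

Suppose none is stable. Choose graphs $G=G^{(L)}$ without isolated vertices such that $Q^{(L)}(G)\ge-M(G)/L$. Since $|A|=O(M)$, as $L\to\infty$ we have
$$A\ge(1-o(1))M,\qquad \Pi+\Pi'=o(M).$$

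Divide the real line into intervals of length $\varepsilon\le1$, with a uniformly random shift. Group the vertices according to the interval containing $\log D_x$. Let $B$ be the set of edges between different groups. An edge $xy$ with $D_x\ge D_y$ belongs to $B$ with probability at most
$$
\varepsilon^{-1}\min\{1,\log(D_x/D_y)\}\le2\varepsilon^{-1}\big(1-(D_y/D_x)^a\big).
$$
By the Cauchy–Schwarz inequality,
$$
\mathbb E\sum_{xy\in B}(D_x^{v-2}+D_y^{v-2})\le4\varepsilon^{-1}\sqrt{M\,\Pi'} .
$$
This is $o(M)$ if $\varepsilon\to0$ slowly enough. Fix a shift for which the sum is $o(M)$. By Lemma 7.1(b), deleting $B$ changes each of $A$, $\Pi$ and $M$ by $o(M)$.

What remains is a disjoint union of graphs $\Gamma_i$, one on each group. Let $n_i$ be the size of group $i$, let $d_i$ be its largest original degree, and put $N_i=n_id_i^{v-1}$. Then $\sum_iN_i=(1+o(1))M(G)$. The nonnegative numbers
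$$E_i=\Pi(\Gamma_i)+N_i-M(\Gamma_i)$$
have sum $o(\sum_iN_i)$.

Choose $\delta\to0$ slowly enough that the groups with $E_i>\delta N_i$ account for a fraction $o(1)$ of $\sum_iN_i$. Since $|A(\Gamma_i)|=O(N_i)$, one of the other groups has $A(\Gamma_i)\ge(1-o(1))N_i$. Lemma 7.5 now shows that the machine halts. This proves the claim.

If an algorithm as in (a) existed, we could run it on $Q^{(1)},Q^{(2)},\dots$ in parallel. It would answer "stable" for some $L$ exactly when the machine does not halt. The set of nonhalting machines would then be recursively enumerable, which is false.

(b) Consider
$$
\Phi_L(G)=\frac{A(G)-L\big(\Pi(G)+nd^{v-1}-M(G)\big)}{nd^{v-1}} .
$$
This is $-L$ plus a rational combination of the densities $t_d$. Let $\phi_L$ be the upper limit of its maximum over graphs in $\mathcal G_n$ with degrees at most $d_n$.

If the machine halts, blow up the graph of Lemma 7.4(a) by the factor $\lfloor d_n/3\rfloor$. Since $d_n=o(n)$, disjoint copies of this blow-up cover all but $o(n)$ vertices. So (7.5) gives $\phi_L\ge1$ for every $L$. Conversely, if $\phi_L\ge1$ for every $L$, then graphs with $\Phi_L\ge1-1/L$ satisfy the hypotheses of Lemma 7.5, and the machine halts.

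Thus the machine fails to halt exactly when some $\phi_L$ is less than $1$. An algorithm as in (b) would eventually detect this, giving the same contradiction as before. ∎

## References

[1] Bowen, L., Chapman, M., Lubotzky, A. and Vidick, T. (2024). The Aldous–Lyons conjecture I: Subgroup tests. arXiv:2408.00110.

[2] Bowen, L., Chapman, M. and Vidick, T. (2025). The Aldous–Lyons conjecture II: Undecidability. arXiv:2501.00173.

[3] Chakraborty, S., van der Hofstad, R. and den Hollander, F. (2024). Tame sparse exponential random graphs. arXiv:2406.17390.

[4] Chatterjee, S. and Dembo, A. (2016). Nonlinear large deviations. *Adv. Math.* **299**.

[5] Chatterjee, S. and Diaconis, P. (2013). Estimating and understanding exponential random graph models. *Ann. Statist.* **41** 2428–2461.

[6] Chatterjee, S. and Varadhan, S. R. S. (2011). The large deviation principle for the Erdős–Rényi random graph. *European J. Combin.* **32** 1000–1017.

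[7] Collet, P. and Eckmann, J.-P. (2002). The number of large graphs with a positive density of triangles. arXiv:math-ph/0203009.

[8] Cook, N. A. and Dembo, A. (2022). Typical structure of sparse exponential random graph models. arXiv:2208.06397.

[9] Eldan, R. and Gross, R. (2018). Exponential random graphs behave like mixtures of stochastic block models. *Ann. Appl. Probab.* **28**.

[10] Frank, O. and Strauss, D. (1986). Markov graphs. *J. Amer. Statist. Assoc.* **81**.

[11] Frenkel, P. E. (2018). Convergence of graphs with intermediate density. *Trans. Amer. Math. Soc.* **370**.

[12] Handcock, M. S. (2003). Assessing degeneracy in statistical models of social networks. Working paper, Univ. Washington.

[13] Hatami, H. and Norine, S. (2011). Undecidability of linear inequalities in graph homomorphism densities. *J. Amer. Math. Soc.* **24**.

[14] van der Hoorn, P., Lippner, G. and Mossel, E. (2019). Regular graphs with many triangles are structured. arXiv:1904.02212.

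[15] Kleitman, D. J. and Winston, K. J. (1982). On the number of graphs without 4-cycles. *Discrete Math.* **41**.

[16] Levin, D. A. and Peres, Y. (2017). Counting walks and graph homomorphisms via Markov chains and importance sampling. *Amer. Math. Monthly* **124**.

[17] Liu, H.-L., Liu, S.-H. and Lu, D. (2026). Large deviations and fluctuations in the sparse edge–two-star–triangle exponential random graph model. arXiv:2612.21916.

[18] Lovász, L. (2012). *Large Networks and Graph Limits.* Amer. Math. Soc., Providence, RI.

[19] Lyons, C., Terlov, G. and Vidnyánszky, Z. (2025). The ineffectiveness of the regularity lemma for bounded degree graphs. arXiv:2505.06215.

[20] Mukherjee, S. (2020). Degeneracy in sparse ERGMs with functions of degrees as sufficient statistics. *Bernoulli* **26**.

[21] Schweinberger, M. (2011). Instability, sensitivity, and degeneracy of discrete exponential families. *J. Amer. Statist. Assoc.* **106**.

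[22] Sidorenko, A. (1994). A partially ordered set of functionals corresponding to graphs. *Discrete Math.* **131**.

[23] Strauss, D. (1986). On a general class of models for interaction. *SIAM Rev.* **28**.
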